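\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Main Theorem}
\newtheorem*{cora}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Creation of arbitrary phase transitions]
{Creation of arbitrary phase transitions in analytic horseshoes and in H\'enon-like maps near the Chebyshev quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a transitive smooth map of an interval, the geometric pressure function has at most one phase transition at positive temperature, and is linear beyond it. We show that this rigidity disappears in dimension two. On any half-line $[T,\infty)$ with $T>0$, every convex function which satisfies certain elementary conditions is the geometric pressure of a real-analytic diffeomorphism of the sphere, on a horseshoe conjugate to a full shift. In particular, first-order phase transitions can be dense, and the pressure can be smooth and nowhere analytic. For $T>2$, the same phase diagrams can be created from the Chebyshev quadratic by arbitrarily small singular perturbations into H\'enon-like maps. The mechanism is a Cantor set of tangencies along which the future of an orbit copies its past.
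\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a smooth map in dimension one or two, and $\Lambda$ a compact invariant set. For an invariant Borel probability measure $\mu$ on $\Lambda$, let $h_\mu(f)$ be its entropy and $\lambda^u(\mu)$ the integral of the largest Lyapunov exponent. The {\it geometric pressure function} is
$$P(t)=\sup_\mu\{h_\mu(f)-t\lambda^u(\mu)\},\qquad t\in\mathbb R.$$
For a surface diffeomorphism whose ergodic measures on $\Lambda$ are of saddle type, this is the pressure of $-t\log J^u$, where $J^u$ is the derivative along the unstable direction. A measure attaining the supremum is an {\it equilibrium measure}, and a point where $P$ is not real analytic is a {\it phase transition}. On a uniformly hyperbolic basic set there are none.

In dimension one the possible phase transitions are known. Consider a transitive $C^3$ multimodal map with positive entropy, non-flat critical points and only hyperbolic repelling periodic orbits. Przytycki and Rivera-Letelier \cite{PR19} proved that $P$ is real analytic on an interval $(t_-,t_+)\ni0$, and is linear with zero intercept on each complementary half-line. For rational maps see \cite{MS00,MS03,PR11}. Thus there are at most two phase transitions, and both are of {\it freezing} type. The Chebyshev quadratic $T_2(x)=1-2x^2$ has one at $t=-1$. Freezing in the positive spectrum also occurs for transitive quadratic maps \cite{CR13,CR15}. Infinitely many transitions require a failure of transitivity, as in \cite{Dob09}.

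Much less is known in dimension two. Takahasi \cite{Tak16} asked how phase transitions react to singular perturbations. He proved that freezing in the negative spectrum disappears when $T_2$ is perturbed into H\'enon-like diffeomorphisms near the first bifurcation, and he pointed out how little is known in the positive spectrum. At the first bifurcation, equilibrium measures for a bounded range of $t$ are studied in \cite{ST16}. For an arbitrary $C^\infty$ surface diffeomorphism, the work of Buzzi, Crovisier and Sarig \cite{BCS22,BCS25} shows that the pressure of a homoclinic class with positive entropy is analytic near $t=0$; see also \cite{LY26}. These results agree with the one-dimensional picture, and they leave open the following question.
\medskip

({\bf Classification problem}) {\it Which phase transitions can a surface diffeomorphism display at low temperature? Which of them can be created by an arbitrarily small singular perturbation of $T_2$?}
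\medskip

We show that all conceivable ones occur. For a non-empty compact set $K\subset\mathbb R^2$ put
$$F_K(t)=\max\{h-t\lambda\colon (h,\lambda)\in K\}.$$
Every geometric pressure function of a diffeomorphism has this form, with $K$ the closure of the set of pairs $(h_\mu(f),\lambda^u(\mu))$. Suppose that $\lambda^u\geq0$ for all measures. By Ruelle's inequality the first zero $t_0$ of $P$ is at most $1$. If $\inf\lambda^u=0$, then $P$ vanishes on $[t_0,\infty)$. If $\inf\lambda^u>0$ and $t_0<\min\{1,T\}$, then
\begin{equation}\label{adm}
K\subset\{(h,\lambda)\colon 0\leq h<\min\{1,T\}\,\lambda\}.
\end{equation}

\begin{theorema}\
\begin{itemize}
\item[(I)] Let $T>0$ and let $K$ be a non-empty compact set satisfying \eqref{adm}. There is a real-analytic diffeomorphism $f$ of the sphere whose non wandering set consists of a sink, a source and a set $\Lambda$, such that $f|\Lambda$ is topologically conjugate to a full shift and
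$$P(t)=F_K(t)\quad\text{for every }t\geq T.$$

\item[(II)] Let $T>2$, $\varepsilon>0$, let $r\geq2$ be an integer and $K\subset\mathbb R^2$ any non-empty compact set. There are a $C^\infty$ embedding $f\colon[-2,2]^2\to\mathbb R^2$ within $C^r$-distance $\varepsilon$ of $(x,y)\mapsto(1-2x^2,0)$, and constants $c_0,c_1\in\mathbb R$, $c_2>0$, such that on the maximal invariant set $\Lambda$ of $f$,
$$P(t)=c_0-c_1t+c_2F_K(t)\quad\text{for every }t\geq T.$$
\end{itemize}
In both cases all ergodic measures on $\Lambda$ are of saddle type, their Lyapunov exponents are uniformly bounded away from zero, and there is no equilibrium measure for any $t\geq T$.
\end{theorema}

Part (I) therefore characterizes the restrictions to $[T,\infty)$ of the pressure functions with $\inf\lambda^u>0$ and $t_0<\min\{1,T\}$. By the result of \cite{BCS25} quoted above, one cannot take $T=0$. In physical terms, the specific heat can be prescribed at will.

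\begin{cora}
Let $T>0$ and let $\sigma$ be a positive Borel measure on $(T,\infty)$ with $\int s\,d\sigma(s)<\infty$. There is a diffeomorphism as in {\rm (I)} with $P''=\sigma$ on $(T,\infty)$ in the sense of distributions. If $T>2$, there is a H\'enon-like map as in {\rm (II)} with $P''=c_2\sigma$ on $(T,\infty)$.
\end{cora}

For example, the points of non-differentiability of $P$ in $(T,\infty)$ can form any given countable subset. The function $P$ can also be $C^\infty$, strictly convex and nowhere analytic there. The condition on $\sigma$ is necessary, because the intercepts of the supporting lines of $P$ are bounded.

The closest earlier result is due to Kucherenko and Quas \cite{KQ22}. They realize every admissible convex function on a half-line as the pressure of a specially constructed continuous potential on a full shift. Our formulation, and the idea of realizing the supporting lines one by one, come from their work. Here, however, the potential is dictated by the derivative of an analytic map. For smooth transitive dynamics, any finite number of transitions was obtained for the central exponent of partially hyperbolic skew products \cite{DGR14}. Bomfim and Varandas \cite{BV23} asked whether a surface diffeomorphism can have infinitely many phase transitions, and expected that it cannot. They work with continuous potentials on the whole surface. The Corollary gives a positive answer for the geometric potential on a horseshoe.

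Let us explain the mechanism. An orbit which passes close to a tangency loses part of the expansion that it collects while shadowing the orbit of that tangency. In dimension one there are finitely many critical orbits, so this shadowing carries no entropy, and it can only lead to freezing. In dimension two each unstable leaf has its own critical point, and the leaf is determined by the past. We arrange an exact resonance between the contraction in the past and the expansion in the future. The position of the fold then decides, digit by digit, which pasts lead to a tangency, and the number of such pasts can grow exponentially. By varying these digits slowly, we make the long excursions approximate every point $(h,\lambda)\in K$. They do so from the unfavorable side, so that the series counting all excursions converges and nothing else contributes to the pressure.

The use of a convergent series of this kind goes back to Hofbauer \cite{Hof77}. Producing it by prescribing a critical itinerary is the idea of \cite{MS03,CR13}. The description by digits of the intersection of translated Cantor sets appears in \cite{KP91}, and horseshoes with cubic tangencies in \cite{BDV98,LR15}. To reach the analytic category we change the analytic structure of the surface and keep the map, in the spirit of Berger \cite{Ber24}.

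The paper has four further sections. In Sect.\ref{count} we choose the digits and give a criterion for the equality $P=F_K$. In Sect.\ref{horse} and Sect.\ref{henon} we construct the maps for (I) and (II) and verify the criterion; these two sections have independent notation. In Sect.\ref{final} we complete the proofs.

\section{Counting excursions}\label{count}
Throughout this section we fix $T>0$, an integer $\tau\geq1$, points $v_1,v_2,v_3\in\mathbb R^2$ and a non-empty compact set $K\subset[0,\infty)\times(0,\infty)$. We assume that for some $\eta>0$,
\begin{equation}\label{triangle}
\tau K+(\{0\}\times[0,\eta])\subset{\rm conv}\{v_1,v_2,v_3\}.
\end{equation}
Put $F=F_K$ and $\lambda_+=\max\{\lambda\colon(h,\lambda)\in K\}$. Note that $F(t)\geq-t\lambda_+$ for $t>0$.

\subsection{The schedule}
\begin{lemma}\label{schedule}
There are a sequence $j_1,j_2,\ldots$ in $\{1,2,3\}$ and a constant $C$ such that the sums $(H_m,L_m)=v_{j_1}+\cdots+v_{j_m}$ satisfy the following for every $t\geq T$:
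\begin{itemize}
\item[(a)] $H_m-tL_m\leq m\tau F(t)-t(\eta\sqrt m-C)$ for every $m\geq0$;
\item[(b)] $\limsup_{m\to\infty}(H_m-tL_m)/(m\tau)=F(t)$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $z_1,z_2,\ldots\in K$, constant on very long stretches, so that every point of $K$ is an accumulation point of the averages $(z_1+\cdots+z_m)/m$. By \eqref{triangle} there are probability vectors $(p_{i1},p_{i2},p_{i3})$ with
$$\tau z_i+\bigl(0,\eta(\sqrt i-\sqrt{i-1})\bigr)=\sum_jp_{ij}v_j.$$
We round these vectors greedily (cf. \cite{Tij80}). Put $D_j(m)=\sum_{i\leq m}p_{ij}-\#\{i\leq m\colon j_i=j\}$, and let $j_m$ maximize $D_j(m-1)+p_{mj}$. These three numbers add up to $1$, so the largest is positive. By induction $D_j(m)>-1$. Since $\sum_jD_j(m)=0$, also $D_j(m)<2$. Hence
$$(H_m,L_m)=\tau(z_1+\cdots+z_m)+(0,\eta\sqrt m)+O(1).$$
Both assertions follow, because a bounded error is at most a constant times $t$ when $t\geq T$.
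\end{proof}
We call $(j_i)$ the {\it schedule}.

\subsection{A criterion}
Let $\mathcal W$ be a countable set of non-empty words in a finite alphabet, and let $\bar\mu$ be an ergodic shift-invariant measure. A {\it cutting} of $\bar\mu$ is a measurable rule, commuting with the shift, which writes almost every sequence as a concatenation of words in $\mathcal W$. Let $\pi_w$ be the probability that the word $w$ of the cutting starts at time $0$. Then $\sum_w\pi_w|w|=1$, where $|w|$ is the length of $w$.

\begin{prop}\label{criterion}
For every $\theta\in(0,1)$ there is $\Gamma_0$ with the following property. Let $\Lambda$ be a compact invariant set of a surface diffeomorphism $f$. Let $\mathcal W$ be the disjoint union of a set $\mathcal F$ of letters, called free, and of sets of words $\mathcal W_m$ $(m\geq0)$. Let $J\colon\mathcal W\to[1,\infty)$ be a function. Assume:
\begin{itemize}
\item[(i)] $\sum_{w\in\mathcal F}(e^{\lambda_+}/J(w))^t\leq\theta$ for every $t\geq T$;
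\item[(ii)] $\#\mathcal W_m\leq2e^{H_m}$, and every $w\in\mathcal W_m$ satisfies $|w|=m\tau+\tau_0$ and $\log J(w)=L_m+\Gamma$, where the constants $\tau_0\geq1$ and $\Gamma$ satisfy $\Gamma-\tau_0\lambda_+\geq\Gamma_0$;
\item[(iii)] every ergodic measure $\mu$ on $\Lambda$ is isomorphic to a shift-invariant measure having a cutting with $\lambda^u(\mu)\geq\sum_w\pi_w\log J(w)$;
\item[(iv)] there are constants $\tau_1,\Gamma_1$, and for every $m\geq1$ an invariant measure $\mu_m$ on $\Lambda$, such that
$$h_{\mu_m}(f)=\frac{H_m}{m\tau+\tau_1},\qquad\lambda^u(\mu_m)\leq\frac{L_m+\Gamma_1}{m\tau+\tau_1}.$$
\end{itemize}
Then for every $t\geq T$ we have $P(t)=F(t)$, and there is no equilibrium measure.
\end{prop}
\begin{proof}
Let $t\geq T$. From (iv) and Lemma \ref{schedule}(b) we get $P(t)\geq F(t)$.

Put $Q_w=J(w)^{-t}e^{-|w|F(t)}$. By (i), (ii) and Lemma \ref{schedule}(a),
$$\sum_{w\in\mathcal W}Q_w\leq\theta+2e^{-t(\Gamma_0-C)}\sum_{m\geq0}e^{-T\eta\sqrt m}.$$
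If $\Gamma_0$ is large, this is less than $1$ for all $t\geq T$.

Let $\mu$ be ergodic and take the cutting in (iii). The set where a word starts has measure $\pi=\sum_w\pi_w$. Its partition according to that word is a generator for the first return map. Abramov's formula gives $h_\mu(f)\leq\sum_w\pi_w\log(\pi/\pi_w)$. Since $\sum_w\pi_w|\log Q_w|<\infty$, Jensen's inequality yields
$$h_\mu(f)-t\lambda^u(\mu)-F(t)\leq\sum_w\pi_w\log\frac{\pi Q_w}{\pi_w}\leq\pi\log\sum_wQ_w<0.$$
By ergodic decomposition, the strict inequality holds for every invariant measure.
\end{proof}

\section{Analytic horseshoes}\label{horse}
Let $T$ and $K$ be as in part (I) of the Main Theorem. We use constants $\tau,Q,\ell,\epsilon$, chosen in this order. The letter $C$ denotes positive constants which are independent of $\epsilon$ and of the orbit considered.

\subsection{Construction}
Choose $\kappa<\min\{1,T\}$ with $h<\kappa\lambda$ on $K$, and choose $\lambda_2=\lambda_3>\lambda_+$. If $\lambda_1>0$ is small, then $K$ lies in the triangle with vertices $(0,\lambda_1)$, $(0,\lambda_2)$, $(\kappa\lambda_3,\lambda_3)$, and avoids its two non-vertical sides, the axis $h=0$ being vertical. For an integer $\tau\geq3$ put $M=\lceil e^{\kappa\tau\lambda_3}\rceil$ and
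$$v_1=(0,\tau\lambda_1),\quad v_2=(0,\tau\lambda_2),\quad v_3=(\log M,\tau\lambda_3).$$
Then \eqref{triangle} holds, and we obtain a schedule $(j_i)$.

Our alphabet is $\{1,\ldots,N\}$ with $N=4M+6$. In increasing order, the odd letters form: a special letter $*=1$; a set $\mathcal B$ of $M$ letters; and sets $\mathcal A_1,\mathcal A_2,\mathcal A_3$ of $1$, $1$ and $M$ letters. Put $\mathcal A=\mathcal A_1\cup\mathcal A_2\cup\mathcal A_3$. The even letters serve only to fold the horseshoe.

Let $R=100M$ and $S=[-R,R]^2$. For $Q\geq100R$ put $\rho=Q^{1-\tau}$, and take an odd integer $\ell\geq3$ with $\rho^{1/\ell}\geq1/2$. For $i\neq*$ define
$$E_i=\rho^{1/\ell}e^{\tau\lambda_j}\ \text{ if }i\in\mathcal A_j,\qquad E_i=Q\ \text{ if }i\notin\mathcal A.$$
Since $\kappa<\min\{1,T\}$, by taking $\tau$ and then $Q$ large we obtain
\begin{equation}\label{sums}
\sum_{i\neq*}\frac1{E_i}\leq\frac1{10},\qquad
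\sum_{i\neq*}\Bigl(\frac{e^{\lambda_+}}{E_i}\Bigr)^t\leq\frac12\quad(t\geq T),\qquad \rho E_i\leq\frac12.
\end{equation}
Choose numbers $p_1<\cdots<p_N$ and $q_1<\cdots<q_N$ as follows.
\begin{itemize}
\item The $q_i$ are integers with $|q_i|\leq12M$. On $\mathcal A_j$ they take the consecutive values $3Mj,3Mj+3,\ldots$, and $q_i\equiv2\pmod3$ for $i\notin\mathcal A$.
\item For $i<\min\mathcal A$ the $p_i$ are integers with $|p_i|\leq5M$. On $\mathcal B$ they take the values $0,3,\ldots,3(M-1)$, and $p_i\equiv1\pmod3$ otherwise.
\item For $i\geq\min\mathcal A$ the intervals $[p_i-R/E_i,p_i+R/E_i]$ are pairwise disjoint and lie in $(R/2,R)$. There is room for this by \eqref{sums}.
\end{itemize}
The schedule enters through a single real number:
$$a=a_0,\qquad\text{where }\ a_m=-3M\sum_{i>m}j_i\rho^{i-m-1}\in[-10M,0).$$

Let $0<\epsilon\leq1/Q$. We define branches $(x,y)\mapsto(x',y')$ by expressing $(x,y')$ in terms of $(x',y)\in S$:
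\begin{equation}\label{branches}
\begin{aligned}
x&=p_i+(-1)^{i+1}x'/E_i,& y'&=q_i+(-1)^{i+1}\rho y&&(i\neq*),\\
x&=p_*+\epsilon(x'-y-a)^{1/\ell},& y'&=q_*-\rho(x-p_*)&&(i=*).
\end{aligned}
\end{equation}
Let $V_i$ be the domain of the $i$-th branch. The special branch is the polynomial automorphism
$$(x,y)\mapsto\bigl(y+a+\epsilon^{-\ell}(x-p_*)^\ell,\ q_*-\rho(x-p_*)\bigr).$$
All branches have Jacobian in $(0,1/2]$. On $V_i$ we have $|y'-q_i|\leq0.01$, and also $|x-p_i|\leq0.03$ if $i<\min\mathcal A$.

The $V_i$ are disjoint rectangles of full height in $S$, ordered from left to right; $V_*$ has curved sides. Their images are disjoint rectangles of full width, ordered from bottom to top. The left side of $V_i$ goes into the left side of $S$ for odd $i$, and into the right side for even $i$. This is the pattern of Smale's horseshoe \cite{Sma67} with an even number of legs, and we extend the branches in the usual way to a $C^\infty$ diffeomorphism $f$ of the sphere.

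Namely, attach two caps to the vertical sides of $S$ to form a disc $\mathbb D$. The map $f$ sends $\mathbb D$ into its interior, and sends the components of $S\setminus\bigcup V_i$ into the caps. Both closed caps go into the open left cap, which is attracted to a sink $o^+$. The complement of $\mathbb D$ is attracted by $f^{-1}$ to a source $o^-$. In suitable charts at $o^+$ and $o^-$, $f$ is $z\mapsto z/2$ and $z\mapsto2z$. Every non wandering point other than $o^\pm$ lies in $\Lambda=\bigcap_{n\in\mathbb Z}f^n(S)$.

\subsection{Local analysis near critical orbits}
Let $(x_n,y_n)_{n\in\mathbb Z}$ be an orbit in $\Lambda$, and define its itinerary $\omega$ by $(x_n,y_n)\in V_{\omega_n}$. A time $n$ with $\omega_n=*$ is a {\it passage}.

For $i\in\mathcal A_j$ let $i'\in\mathcal B$ be the letter with $p_{i'}=q_i-3Mj$. Let $\mathbf 0\in\mathcal B$ be the letter with $p_{\mathbf 0}=0$, and let $B(i)$ be the word $i'\mathbf 0\cdots\mathbf 0$ of length $\tau-1$. Define
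$$\mathcal W_m=\{i_m\cdots i_1*B(i_1)\cdots B(i_m)\colon i_n\in\mathcal A_{j_n}\text{ for }1\leq n\leq m\}.$$
This set consists of $e^{H_m}$ words of length $m\tau+1$. The {\it depth} of a passage is the supremum of the $m$ such that $\omega$ contains a word of $\mathcal W_m$ with its letter $*$ at that passage.

\begin{lemma}\label{depth}
Let $0$ be a passage of depth $m$, and put $\Delta=x_1-y_0-a=\epsilon^{-\ell}(x_0-p_*)^\ell$. If $m<\infty$ then $\rho^{m+1}\leq|\Delta|\leq3R\rho^m$. If $m=\infty$ then $\Delta=0$.
\end{lemma}
\begin{proof}
Put $\Delta_n=x_{n(\tau-1)+1}-y_{-n}-a_n$, so that $\Delta_0=\Delta$ and $|\Delta_n|\leq3R$. If $n<m$ and $i=\omega_{-n-1}$, then \eqref{branches} gives
$$\Delta_n=(p_{i'}-q_i+3Mj_{n+1})+\rho\Delta_{n+1}=\rho\Delta_{n+1}.$$
It remains to show that $|\Delta_m|\geq\rho$ when $m<\infty$.

Put $i=\omega_{-m-1}$, $j=j_{m+1}$ and $n=m(\tau-1)+1$. The number $y_{-m}+a_m$ is within $0.02$ of the integer $q_i-3Mj$, whose modulus is at most $21M$. If $\omega_n\geq\min\mathcal A$, then $x_n>50M$ and we are done. Otherwise $x_n$ is within $0.03$ of the integer $p_{\omega_n}$, and we are done unless $p_{\omega_n}=q_i-3Mj$.

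By the congruences, this equality forces $\omega_n\in\mathcal B$ and $i\in\mathcal A$. Then $3Mj\leq q_i<3M(j+1)$, so $i\in\mathcal A_j$ and $\omega_n=i'$. As the depth is $m$, there is a least $s\in\{1,\ldots,\tau-2\}$ with $\omega_{n+s}\neq\mathbf 0$. We have $|x_{n+s}|\geq0.9$, and hence
$$|\Delta_m|=|Q^{-s}x_{n+s}-\rho(y_{-m-1}+a_{m+1})|\geq\rho(0.9Q-2R)\geq\rho.\qedhere$$
\end{proof}
At a passage of finite depth $m$ we have $\partial x'/\partial x=\ell\epsilon^{-1}|\Delta|^{1-1/\ell}$. Therefore
\begin{equation}\label{slope}
C^{-1}\theta_m\leq\frac{\partial x'}{\partial x}\leq C\theta_m,\qquad\text{where }\theta_m=\epsilon^{-1}\rho^{m(1-1/\ell)}\geq\epsilon^{-1}\rho^m.
\end{equation}

\subsection{Symbolic dynamics}
\begin{lemma}\label{conj}
If $\epsilon$ is small, the itinerary map is a topological conjugacy between $f|\Lambda$ and the full shift on $N$ letters.
\end{lemma}
\begin{proof}
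For a given sequence $\omega$, the formulas \eqref{branches} define a continuous self-map of $S^{\mathbb Z}$, whose fixed points are the orbits with itinerary $\omega$. By the Schauder--Tychonoff theorem there is such an orbit. The itinerary map is continuous, so it remains to prove injectivity.

Take two orbits with the same itinerary. Let $(X_n,Y_n)$ be their difference, and let $U$ be the supremum of $|X_n|$ over the passages ($U=0$ if there is none). At a passage $|Y_{n+1}|=\rho|X_n|$. At other times $|X_n|=|X_{n+1}|/E_{\omega_n}$ and $|Y_{n+1}|=\rho|Y_n|$. Since the differences are bounded, $|X_n|,|Y_n|\leq U$ for all $n$.

Suppose that $0$ is a passage of depth $m$. If $m=\infty$, then $X_0=0$ by Lemma \ref{depth}. If $m<\infty$, then $|X_1|,|Y_0|\leq\rho^mU$. As $\ell$ is odd, $|u^\ell-\tilde u^\ell|\geq\frac12|u|^{\ell-1}|u-\tilde u|$ for all real $u,\tilde u$. Lemma \ref{depth} now gives
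$$C^{-1}\theta_m|X_0|\leq|X_1-Y_0|\leq2\rho^mU.$$
So $|X_0|\leq U/2$ if $\epsilon$ is small. Hence $U=0$.
\end{proof}

\begin{lemma}\label{horsecrit}
Let $\mathcal F$ be the set of letters $i\neq*$, with $J(i)=E_i$. If $\epsilon$ is small, then the hypotheses of Proposition \ref{criterion} hold with $\theta=1/2$, $\tau_0=1$ and $\Gamma=\log(1/\epsilon)-C$.
\end{lemma}
\begin{proof}
Condition (i) is contained in \eqref{sums}, and (ii) holds for small $\epsilon$.

Let $\mu$ be ergodic. If $\mu(V_*)=0$, then $\lambda^u(\mu)$ is the mean of $\log E_{\omega_0}$, and we cut into free letters. Suppose $\mu(V_*)>0$. A passage of infinite depth is the only passage of its orbit, so almost surely all depths are finite. To a passage of depth $m$ we attach the corresponding word of $\mathcal W_m$. These words do not overlap, because their left parts consist of letters of $\mathcal A$ and their right parts of letters of $\mathcal B$. The remaining letters are free. This defines a cutting.

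Let $0$ and $n$ be consecutive passages, of depths $m$ and $m'$, and put $G=\prod_{s=1}^{n-1}E_{\omega_s}$. Then $G\geq\rho^{-m}$ and $n>m'$. The components of a tangent vector satisfy
$$|X_n|=G\left|\frac{\partial x'}{\partial x}X_0+Y_0\right|,\qquad|Y_n|=\rho^n|X_0|.$$
Assume $|Y_0|\leq\rho^m|X_0|$ and $X_0\neq0$. For small $\epsilon$, \eqref{slope} shows that $|X_n|/|X_0|$ is within a factor $C$ of $G\theta_m$, and in particular is at least $1$. It follows that $|Y_n|\leq\rho^{m'}|X_n|$. Hence these estimates hold at all later passages.

For a word of $\mathcal W_m$, the product of $\theta_m$ and of the numbers $E_i$ over its letters $i\neq*$ equals
$$\theta_m\rho^{-m}\prod_{s=1}^m\rho^{1/\ell}e^{\tau\lambda_{j_s}}=\epsilon^{-1}e^{L_m}.$$
By the ergodic theorem, the growth rate $\lambda$ of our vector satisfies
\begin{equation}\label{twosided}
\sum_w\pi_w\log J(w)\leq\lambda\leq\sum_w\pi_w\log J(w)+C\mu(V_*).
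\end{equation}
This rate is positive and $f$ contracts area on $\Lambda$, so $\lambda=\lambda^u(\mu)$. This proves (iii).

For (iv), concatenate words of $\mathcal W_m$ independently and uniformly. The corresponding invariant measure has entropy $H_m/(m\tau+1)$. Every passage has depth exactly $m$, since the letter preceding a word is not in $\mathcal A$. Now apply \eqref{twosided}.
\end{proof}

\subsection{The analytic structure}
We use the following classical facts. A second countable real-analytic manifold embeds analytically in a Euclidean space \cite{Gra58}, and so carries an analytic Riemannian metric. A smooth diffeomorphism between closed analytic manifolds can be $C^1$-approximated by analytic ones \cite{Gra58,Hir76}. A smooth metric on a surface has isothermal coordinates \cite{Che55}. These coordinates are harmonic, and hence analytic wherever the metric is analytic.

\begin{prop}\label{analytic}
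The map $f$ is conjugate to a real-analytic diffeomorphism of the sphere, by a homeomorphism which is a $C^\infty$ diffeomorphism outside $\{o^+,o^-\}$.
\end{prop}
\begin{proof}
We construct an analytic atlas in which $f$ is analytic.
\smallskip

\noindent{\it Step 1 (near the invariant manifolds of $\Lambda$).}
Let $U={\rm Int}(S)$. The map $f$ is locally polynomial on $U\cap f^{-1}(U)$, and an orbit which leaves $U$ never returns. Hence the charts $f^{-n}\colon f^n(U)\to U$ define an $f$-invariant analytic structure on $W=\bigcup_{n\in\mathbb Z}f^n(U)$.

Let $B^+$ and $B^-$ be the basins of $o^+$ and $o^-$, with these two points removed, and put $X=S^2\setminus\{o^+,o^-\}$. The quotients $B^\pm/f$ are tori. A point of $X$ outside $W$ belongs to $B^+\cap B^-$.
\smallskip

\noindent{\it Step 2 (extension to $X$).}
The compact subset $Z=(B^-\setminus B^+)/f$ of $B^-/f$ lies in the open set $(W\cap B^-)/f$, which is an analytic surface. Take an analytic metric on this open set. Then take a smooth metric on $B^-/f$ which agrees with it on an open set $O$ with $Z\subset O\subset(W\cap B^-)/f$. Isothermal coordinates give an analytic structure on $B^-/f$ which agrees with the previous one on $O$. Lift it to $B^-$.

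The complement of $O$ lifts to the set $Y=\bigcup_{n\in\mathbb Z}f^n(Y_0)$, for some compact $Y_0\subset B^+\cap B^-$. The sets $f^n(Y_0)$ tend to $o^\pm$ as $n\to\pm\infty$, so $Y$ is closed in $X$. Thus $X$ is covered by the invariant open sets $B^-$ and $X\setminus Y\subset W$. Their intersection is the lift of $O$, where the two structures agree. We obtain an $f$-invariant analytic structure on $X$, compatible with the smooth one.
\smallskip

\noindent{\it Step 3 (the sink and the source).}
The linearizing chart at $o^+$ induces a smooth diffeomorphism from the analytic surface $B^+/f$ onto $\mathbb C^*/(z\sim z/2)$. Approximate it by an analytic diffeomorphism. The latter lifts to an analytic diffeomorphism $B^+\to\mathbb C^*$ conjugating $f$ to $z\mapsto z/2$. It extends to a homeomorphism sending $o^+$ to $0$, which we use as the chart at $o^+$. Do the same at $o^-$.

Now $f$ is an analytic diffeomorphism of a closed analytic surface homeomorphic to the sphere. This surface is smoothly, and hence analytically, diffeomorphic to the standard sphere.
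\end{proof}

\section{H\'enon-like maps}\label{henon}
Let $T,\varepsilon,r,K$ be as in part (II) of the Main Theorem, and fix $\zeta>0$ with $T(1/2-2\zeta)>1$. We now have only one fold and two letters, and the critical orbits which we do not want must be made to escape. We choose the following constants, in this order:
\begin{itemize}
\item a large integer $q$, which determines the half-width $\delta=2^{-q-5}$ of the critical region;
\item small numbers $\gamma,b>0$, and then a small number $D>0$;
\item a large multiple $k$ of $4$, which determines the contraction $\rho=2^{-k}$;
\item a large integer $\nu$.
\end{itemize}
Constants $C$ are independent of all of these. Constants $C_q$ may depend on $q$, and constants $C_k$ on everything except $\nu$.

\subsection{Construction}
The substitution $x=-\cos\pi\vartheta$ conjugates $T_2$ on $[-1,1]$ to the tent map of slope $\pm2$. The {\it sign} of $x$ is $+$ if $x\geq0$ and $-$ otherwise, and itineraries are sequences of signs. We write ${+}^n$ for a run of $n$ plus signs.

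The closed interval of points whose itinerary begins with ${+}^8{-}{+}$ lies in the interior of the interval $Z$ of points whose itinerary begins with ${+}^8$. Modify $T_2$ on a fixed compact subset of ${\rm Int}(Z)$, by $O(\gamma)$ in the $C^r$ norm, to get a $C^\infty$ map $g$ whose slope in the coordinate $\vartheta$ has modulus $2e^\gamma$ on a fixed neighborhood of the smaller interval. Let $E(x)$ be the modulus of the slope of $g$ at $x$ in the coordinate $\vartheta$. For small $\gamma$ we have $E\geq2e^{-C\gamma}\geq1.9$, and:
\begin{itemize}
\item[(G)] $g=T_2$ near $x$ unless the $g$-itinerary of $x$ begins with ${+}^8$. If it begins with ${+}^8{-}{+}$, then $E(x)=2e^\gamma$.
\end{itemize}

Consider the following sets of words of length $13$:
$$\mathcal A_1=\{{+}^8{-}{+}{+}{-}{-}\},\quad
\mathcal A_2=\{{-}{+}^7{-}{+}{+}{-}{-}\},\quad
\mathcal A_3=\mathcal A_2\cup\{{-}{+}^7{-}{+}{-}{+}{-}\}.$$
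Put $\tau=13(k+1)$, $\xi=(\tau-13k/2)\log2$ and
$$v_1=(0,\xi+\gamma),\quad v_2=(0,\xi),\quad v_3=(\log2,\xi).$$
These points span a non-degenerate triangle. Choose $c_0,c_1$ and $c_2>0$ so that, for $K'=(c_0,c_1)+c_2K$, the set $\tau K'$ lies in its interior. We apply Sect.\ref{count} to $K'$ and obtain a schedule $(j_i)$. For large $k$,
\begin{equation}\label{lplus}
\lambda_+\leq(1/2+\zeta)\log2.
\end{equation}

A word $w\in\mathcal A_{j_m}\cdots\mathcal A_{j_1}$ is an {\it admissible past of order $m$}. Given signs $s_{-1}=-$, $s_{-2},s_{-3},\ldots$, define digits $e_i\in\{0,1\}$ by
$$1-2e_i=s_{-1}s_{-2}\cdots s_{-i-1}.$$
The two words of $\mathcal A_3$ differ in two adjacent signs, and exchanging them changes exactly one digit. Hence there are non-empty sets $\mathcal E_i\subset\{0,1\}$ such that $s_{-13m-1}\cdots s_{-2}$ is an admissible past of order $m$ if and only if $e_i\in\mathcal E_i$ for $1\leq i\leq13m$. Put $d_i=4$, $0$ or $1$ according as $\mathcal E_i$ is $\{0\}$, $\{1\}$ or $\{0,1\}$.

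For $d\in\{0,\ldots,5\}$ let $[d]$ be the block of $k$ bits whose $k/4$ hexadecimal digits are $3,3,3d,\ldots,3d$. As a binary fraction, $0.[d]=A_0+dA_1$, where $A_0=51/256$ and $0<A_1<10^{-3}$. Call $[d]$ {\it good} if $1\leq d\leq4$. Then $[d_i+e_i]$ is good if and only if $e_i\in\mathcal E_i$. A good block is made of the groups $0011$, $0110$, $1001$, $1100$. So a concatenation of good blocks contains no seven consecutive bits which are all equal or which alternate.

Define a decreasing affine function
$$\kappa(y)=2^{-\nu}\left(\sum_{i\geq1}\rho^{i-1}(A_0+d_iA_1)+\frac{A_1}2\Bigl(\frac1{1-\rho}-\frac{y+1}\rho\Bigr)\right).$$
If $n\geq0$ and $y=-1+\sum_{i=1}^n(1-2e_i)\rho^i+\rho^{n+1}y'$ with $|y'|\leq2$, then substitution gives
\begin{equation}\label{digits}
2^\nu\kappa(y)=0.[d_1+e_1]\cdots[d_n+e_n]+\rho^nz,\qquad 1/8<z<1/4.
\end{equation}
For large $\nu$ we can choose a $C^\infty$ function $\Psi$ on $\mathbb R$ with $\Psi'>0$, $\|\Psi\|_{C^r}\leq CD$ and
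$$\Psi(y)=\cos(\pi\kappa(y))-1\ \text{ for }|y+1|\leq2\rho,\qquad\Psi(y)\geq D\ \text{ for }y\geq1/2.$$
Let $\psi\colon\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-\delta,\delta]$ and supported in $[-2\delta,2\delta]$. Let $\chi$ be smooth, odd and non-decreasing, with $\chi'(0)>0$ and $\chi=1$ on $[\delta,\infty)$. Our map is
$$(x,y)\in[-2,2]^2\mapsto\bigl(g(x)+\psi(x)\Psi(y/b),\ \chi(x)(b+\rho y)\bigr).$$
It is $\varepsilon$-close to $(1-2x^2,0)$ in the $C^r$ norm, by the order of the choice of constants. From now on we rescale $y$ by $b$ and write it as
\begin{equation}\label{map}
f(x,y)=(f_1,f_2)=\bigl(g(x)+\psi(x)\Psi(y),\ \chi(x)(1+\rho y)\bigr).
\end{equation}

Let us check that $f$ is an embedding. The derivatives $-\partial_xf_1$ and $\partial_yf_2$ are positive for $x>0$ and negative for $x<0$. The derivatives $\partial_yf_1$ and $\partial_xf_2$ are non-negative, and are positive for $x=0$. Hence $\det Df<0$; also $|\det Df|\leq1/2$. The function $f_2$ is positive, zero or negative together with $x$, and $f$ is injective on $\{x=0\}$. If two distinct points with $x\neq0$ have the same $f_2$, then one of them has a smaller $|x|$ and a $y$ which is not smaller, so it has a larger $f_1$. Thus $f$ is injective.

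Points with $|x|>1$ escape. Hence $|x|\leq1$ and $|y|\leq2$ on the maximal invariant set $\Lambda$.

\subsection{Local analysis near critical orbits}
Let $(x_n,y_n)_{n\in\mathbb Z}$ be an orbit in $\Lambda$, and let $s_n$ be the sign of $x_n$. A time $n$ is a {\it passage} if
$$s_{n+1}=+,\qquad s_{n+2}=\cdots=s_{n+q+1}=-.$$
Passages are more than $q$ apart. When $0$ is a passage we write $x_1=\cos\pi\kappa_1$ with $\kappa_1\in[0,1/2]$.

If $|x_0|\leq2\delta$, then $x_1\geq1-9\delta^2$, so $x_1=\cos\pi\kappa_1$ with $\kappa_1\leq3\delta$. Then $x_2,\ldots,x_{q+1}<-0.7$, and $0$ is a passage. Consequently
\begin{equation}\label{product}
x_{n+1}=g(x_n),\quad y_{n+1}=s_n(1+\rho y_n)\qquad\text{if $n$ is not a passage.}
\end{equation}
Conversely, let $0$ be a passage. By \eqref{product} and (G), the points $x_1,\ldots,x_{q+1}$ follow $T_2$. Hence $\kappa_1\leq2^{-q}$ and $|x_0|\leq C2^{-q}$. Moreover $|y_0-s_{-1}|\leq2\rho$, and
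\begin{equation}\label{square}
2x_0^2=1-x_1+\psi(x_0)\Psi(y_0).
\end{equation}
Directly from the definition of a passage, we also have:
\begin{itemize}
\item[(P)] If $0$ is a passage and $s_{-n}\cdots s_{-1}$ has no four consecutive minus signs, then none of $-1,\ldots,-n-2$ is a passage.
\end{itemize}
An admissible past followed by a minus sign has no four consecutive minus signs. If $s_{-1}=-$ and none of $-1,\ldots,-n-1$ is a passage, then \eqref{product} shows that \eqref{digits} applies to $y_0$.

If $\kappa_1=0.\beta_1\beta_2\ldots$ in binary, then
\begin{equation}\label{bits}
T_2^n(x_1)=-\cos(2\pi\cdot0.\beta_n\beta_{n+1}\ldots)\qquad(n\geq1).
\end{equation}
Accordingly, to a string $\beta=\beta_1\cdots\beta_n$ with $\beta_1=0$ we associate the word ${\rm sg}(\beta)=s_1\cdots s_n$, where $s_1=+$, and $s_{i+1}=+$ if and only if $\beta_i\neq\beta_{i+1}$. The orbit of $x_1$ follows $T_2$ until it enters $[-2\delta,2\delta]$ or ${\rm Int}(Z)$. By \eqref{bits}, this can only happen at the beginning of a new run of more than $q$ equal bits, or of nine alternating bits.

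For an admissible past $w$ of order $m$, with digits $e_i$, put
$$\beta(w)=0^\nu[d_1+e_1]\cdots[d_{13m}+e_{13m}],\qquad\hat w={\rm sg}(\beta(w)).$$
The word $\hat w$ has length $N_m=\nu+13km$. It begins with a plus sign and a long run of minus signs. It has no other run of six equal signs.

A passage at time $0$ is {\it deep} if $s_{-1}=-$ and $s_2=\cdots=s_\nu=-$, and {\it shallow} otherwise. When $s_{-1}=-$, it is deep if and only if $\kappa_1<2^{-\nu}$. The {\it depth} of a deep passage is the supremum of the $m$ such that $w=s_{-13m-1}\cdots s_{-2}$ is an admissible past and $s_1\cdots s_{N_m}=\hat w$. If the depth is $m$, then
\begin{equation}\label{gaps}
\text{no other passage lies in }[-13m-3,\ N_m-7].
\end{equation}
In particular, the depth is finite if the orbit has another passage.

\begin{lemma}\label{distance}
Let $0$ be a passage.
\begin{itemize}
\item[(a)] If it is shallow, then $|x_0|\geq\kappa_1/2$. Moreover $|x_0|\geq\sqrt{D/2}$ if $s_{-1}=+$, and $|x_0|\geq2^{-\nu-1}$ if $s_{-1}=-$.
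\item[(b)] If it is deep, of finite depth $m$, then $|x_0|\geq C_k^{-1}2^{-\nu}\rho^{13m/2}\geq C_k^{-1}\rho^{13m/2}\kappa_1$.
\end{itemize}
\end{lemma}
\begin{proof}
We use \eqref{square} and $1-x_1\geq2\kappa_1^2$. If $s_{-1}=+$, then $\Psi(y_0)\geq D$. This gives $|x_0|\geq\kappa_1$ and $|x_0|\geq\min\{\delta,\sqrt{D/2}\}=\sqrt{D/2}$.

Let $s_{-1}=-$ and put $\kappa_c=\kappa(y_0)$. By \eqref{digits}, $2^{-\nu-3}<\kappa_c<2^{-\nu-2}$. We have
\begin{equation}\label{cos}
2x_0^2\geq\cos\pi\kappa_c-\cos\pi\kappa_1.
\end{equation}
In the shallow case $\kappa_1\geq2^{-\nu}\geq4\kappa_c$. Then the right-hand side is at least $\kappa_1^2$, and (a) follows.

In the deep case $2x_0^2\leq1-x_1\leq C4^{-\nu}$, so $\psi(x_0)=1$ and equality holds in \eqref{cos}. Hence $\kappa_1\geq\kappa_c$ and $x_0^2\geq C^{-1}2^{-\nu}(\kappa_1-\kappa_c)$. It suffices to prove that
$$2^\nu(\kappa_1-\kappa_c)\geq\rho^{13m+15}.$$
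Suppose not. Let $n$ be the least index with $e_n\notin\mathcal E_n$, or $n=13m+14$ if that is smaller. By (P), formula \eqref{digits} applies to $y_0$ with this $n$. So the binary expansion of $\kappa_1$ begins with $0^\nu[d_1+e_1]\cdots[d_n+e_n]$, and the first $n-1$ of these blocks are good.

If the last block is good too, then $n=13m+14$. The orbit of $x_1$ then follows $T_2$ up to time $N_{m+1}$. Hence the depth is at least $m+1$, a contradiction.

Otherwise the last block is
$$[0]=0011\,0011\,0000\cdots0\qquad\text{or}\qquad[5]=0011\,0011\,1111\cdots1.$$
The orbit follows $T_2$ until this long run begins. By \eqref{bits} there is a time $n'$ with $|x_{n'}|\leq C\rho$, for which the binary fraction corresponding to $x_{n'-1}$ is within $C\rho$ of $3/8$ or of $5/8$. In both cases $x_{n'-1}$ is close to $+1/\sqrt2$. Thus $n'$ is a passage preceded by a plus sign, and (a) gives $|x_{n'}|\geq\sqrt{D/2}$. This is absurd for large $k$.
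\end{proof}

\begin{cor}\label{two}
Let $-R'$, $0$, $R$ be consecutive passages. Then
\begin{equation}\label{gain}
1.9^{R-1}|x_0|/\kappa_1\geq1.9^q/2,
\end{equation}
\begin{equation}\label{coupling}
\rho^{R'-1}\sup\{\Psi'(y)\colon|y-s_{-1}|\leq2\rho\}\leq C\sqrt D\,|x_0|.
\end{equation}
\end{cor}
\begin{proof}
For a shallow passage, \eqref{gain} follows from Lemma \ref{distance}(a) and $R>q$. For a deep one, Lemma \ref{distance}(b) and \eqref{gaps} bound the left-hand side from below by $C_k^{-1}2^{-13km/2}1.9^{N_m-7}\geq C_k^{-1}1.9^{\nu-7}$.

If $s_{-1}=+$, then \eqref{coupling} follows from $\Psi'\leq CD$ and $|x_0|\geq\sqrt{D/2}$. If $s_{-1}=-$, put $m=0$ in the shallow case. The left-hand side is at most $C_k4^{-\nu}\rho^{13m}$, while $|x_0|\geq C_k^{-1}2^{-\nu}\rho^{13m/2}$. It remains to take $\nu$ large.
\end{proof}

\subsection{Symbolic dynamics}
For an ergodic measure, either almost no orbit has a passage, or almost every orbit has infinitely many passages in both directions of time.

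\begin{lemma}\label{inject}
An orbit of either of these two kinds is determined by its signs.
\end{lemma}
\begin{proof}
For orbits without passages this follows from \eqref{product} and $E\geq1.9$. Take two orbits of the second kind with the same signs, and hence the same passages. Let $(X_n,Y_n)$ be their difference, and let $U$ be the supremum of $|X_n|$ over the passages. At a passage $|Y_{n+1}|\leq C_q|X_n|+\rho|Y_n|$, and at other times $|Y_{n+1}|=\rho|Y_n|$. Hence $|Y_n|\leq C_qU$ for all $n$.

Let $-R',0,R$ be consecutive passages. Mark the second orbit by a tilde, and put $\bar x=\max\{|x_0|,|\tilde x_0|\}$, which is positive by Lemma \ref{distance}. We have $|Y_0|\leq C_q\rho^{R'-1}U$. Expansion in the coordinate $\vartheta$ gives $|\kappa_1-\tilde\kappa_1|\leq C1.9^{1-R}U$. By \eqref{gain} for both orbits,
$$|X_1|\leq C\max\{\kappa_1,\tilde\kappa_1\}|\kappa_1-\tilde\kappa_1|\leq C1.9^{-q}\bar xU.$$
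On the other hand,
$$X_1=-2(x_0+\tilde x_0)X_0+(\psi(x_0)-\psi(\tilde x_0))\Psi(y_0)+\psi(\tilde x_0)(\Psi(y_0)-\Psi(\tilde y_0)).$$
The first term has modulus at least $2\bar x|X_0|$. The second vanishes unless $\bar x\geq\delta$, and so has modulus at most $\bar x|X_0|$ for small $D$. The third has modulus at most $C_q\sqrt D\,\bar xU$, by \eqref{coupling}. Therefore
$$|X_0|\leq(C1.9^{-q}+C_q\sqrt D)U\leq U/2.$$
Hence $U=0$, and the two orbits coincide.
\end{proof}

\begin{lemma}\label{derivative}
Consider an orbit with infinitely many passages in both directions. Take a horizontal unit vector at one passage, and let $(X_n,Y_n)$ be its images. If $0$ and $R$ are consecutive passages from that one on, then $|Y_0|\leq|X_0|$ and
$$C^{-1}\leq\frac{|X_R|}{|X_0|}\left(\frac{|x_0|}{\kappa_1}\prod_{n=0}^{R-1}E(x_n)\right)^{-1}\leq C.$$
\end{lemma}
\begin{proof}
Put $A=2\sup\chi'$, and let $-R'$ be the previous passage. Assume inductively that $|Y_0|\leq2A\rho^{R'-1}|X_0|$. For large $k$ this implies $|Y_0|\leq|X_0|$. We have
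$$X_1=(-4x_0+\psi'(x_0)\Psi(y_0))X_0+\psi(x_0)\Psi'(y_0)Y_0.$$
Since $\psi'=0$ on $[-\delta,\delta]$ and $D$ is small, \eqref{coupling} gives $3|x_0X_0|\leq|X_1|\leq5|x_0X_0|$. By \eqref{product},
$$|X_R|=|X_1|\,\frac{\sqrt{1-x_R^2}}{\sin\pi\kappa_1}\prod_{n=1}^{R-1}E(x_n).$$
As $x_R$ is close to $0$ and $E(x_0)=2$, this proves the stated estimate. By \eqref{gain} it also gives $|X_R|\geq|X_0|$. Finally,
$$|Y_R|=\rho^{R-1}|Y_1|\leq2A\rho^{R-1}|X_0|\leq2A\rho^{R-1}|X_R|,$$
which restores the assumption.
\end{proof}

Let $\mathcal W_m$ be the set of words $w\,{-}\,s\,\hat w^\circ$. Here $w$ is an admissible past of order $m$, $s$ is either sign, and $\hat w^\circ$ is $\hat w$ with its last $12$ letters removed. There are $2e^{H_m}$ such words, of length $m\tau+\nu-10$.

\begin{lemma}\label{henoncrit}
Let $\mathcal F=\{+,-\}$ and $J(\pm)=2^{1-\zeta}$. Then conditions {\rm (i)}, {\rm (ii)}, {\rm (iii)} of Proposition \ref{criterion} hold with $\theta=2^{1-T(1/2-2\zeta)}$, $\tau_0=\nu-10$ and $\Gamma=\tau_0\log2-C_k$.
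\end{lemma}
\begin{proof}
Condition (i) follows from \eqref{lplus}. So does (ii) for large $\nu$, because $\Gamma_0$ does not depend on $\nu$.

Let $\mu$ be ergodic. By Lemma \ref{inject}, the signs give an isomorphism onto a shift-invariant measure. If there are no passages, we cut into free letters. Then either $\mu$ sits at the fixed point with $x=-1$, and $\lambda^u(\mu)=\log4$, or typical orbits stay away from $x=\pm1$, and $\lambda^u(\mu)=\int\log E\,d\mu\geq\log2-C\gamma$. In both cases (iii) holds.

Suppose now that there are passages. To a deep passage of depth $m$ at time $0$ we attach the word of $\mathcal W_m$ which occupies the times $[-13m-1,N_m-12]$. We claim that these words are disjoint. By \eqref{gaps}, a later deep passage occurs at a time at least $N_m-6$. Each block of $13$ letters in its admissible past contains ${+}^7$, and so cannot lie within $[1,N_m]$. Hence its word starts at a time at least $N_m-11$, which proves the claim. Declaring all other letters free, we obtain a cutting.

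We estimate the growth of the vector in Lemma \ref{derivative} by means of Lemma \ref{distance}. Up to that estimate, each time $n$ contributes $\log E(x_n)$ to the logarithm of the growth. In addition, each shallow passage costs at most $C$, and each deep passage of depth $m$ costs at most $(13km/2)\log2+C_k$.

By (G), along a word of $\mathcal W_m$ we have $E(x_n)=2$, except at the first letter of each block from $\mathcal A_1$, where $E(x_n)=2e^\gamma$. So this word and its passage together contribute at least
$$(m\tau+\tau_0)\log2+\gamma\,\#\{i\leq m\colon j_i=1\}-\frac{13km}2\log2-C_k=L_m+\Gamma.$$

A shallow passage is followed by its own run of $q$ minus signs. By \eqref{gaps}, this run does not meet the word of an earlier deep passage. At most four of its letters belong to the word of a later one. We charge the cost $C$ to the remaining ones, which are free. Each free letter then contributes at least
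$$\log2-C\gamma-\frac C{q-4}\geq(1-\zeta)\log2.$$
By the ergodic theorem, the growth rate is at least $\sum_w\pi_w\log J(w)$. This proves (iii).
\end{proof}

\begin{lemma}\label{exist}
Condition {\rm (iv)} of Proposition \ref{criterion} holds with $\tau_1=\nu+4$.
\end{lemma}
\begin{proof}
Fix $m\geq1$. For each admissible past $w$ of order $m$, consider the word
$$w\,{-}\,{+}\,{\rm sg}(\beta(w)1)\,{-}$$
of length $m\tau+\nu+4$, and mark the displayed plus sign. In a two-sided concatenation of these words, the passages are exactly the marked times. We first show that every such concatenation is the sign sequence of an orbit in $\Lambda$.

Give the $x$-coordinates at the marked times arbitrary values in $[0,\delta]$. Define $x_n$ at the other times by pulling back the next marked value through the branches of $g$ prescribed by the signs. These $x_n$ lie outside $[-2\delta,2\delta]$. Indeed, otherwise the next $q+1$ iterates would be far from $0$, and would show that $n$ is a passage. Let $(y_n)$ be the bounded solution of $y_{n+1}=\chi(x_n)(1+\rho y_n)$.

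Let $0$ be a marked time, and write $x_1=\cos\pi\kappa_1$ and $\kappa_c=\kappa(y_0)$. Formula \eqref{digits} applies with $n=13m$. By (G), the $T_2$-itinerary of $x_1$ begins with ${\rm sg}(\beta(w)1)$. Thus
$$\kappa_c=0.\beta(w)+2^{-N_m}z,\qquad\kappa_1=0.\beta(w)+2^{-N_m}z',$$
where $1/8<z<1/4$ and $1/2\leq z'\leq1$. Therefore
\begin{equation}\label{new}
x_0^{\rm new}=\sqrt{(\cos\pi\kappa_c-\cos\pi\kappa_1)/2}
\end{equation}
is well defined, and is at most $C2^{-\nu}\rho^{13m/2}\leq\delta$. Doing this at all marked times defines a continuous self-map of $[0,\delta]^{\mathbb Z}$. By the Schauder--Tychonoff theorem it has a fixed point, and by \eqref{map} this gives the required orbit.

Now choose the words independently and uniformly. By Lemma \ref{inject}, the corresponding shift-invariant measure lifts to an isomorphic measure $\mu_m$ on $\Lambda$, of entropy $H_m/(m\tau+\nu+4)$. At each passage, \eqref{new} gives $|x_0|/\kappa_1\leq C\rho^{13m/2}$. As before, $E(x_n)=2$ except at the first letters of the blocks from $\mathcal A_1$. By Lemma \ref{derivative}, each word contributes at most $L_m+(\nu+4)\log2+C$ to the logarithm of the growth. The growth rate is positive and $f$ contracts area, so this rate is $\lambda^u(\mu_m)$.
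\end{proof}

\section{Proof of the Main Theorem}\label{final}
\subsection{Proof of the main theorem and the corollary}
For (I), take the diffeomorphism of Sect.\ref{horse}. By Lemma \ref{conj}, $f|\Lambda$ is conjugate to a full shift. In particular, $\Lambda$ is contained in the non wandering set. By Lemma \ref{horsecrit} and Proposition \ref{criterion}, $P=F_K$ on $[T,\infty)$ and there is no equilibrium measure. Proposition \ref{analytic} makes $f$ analytic. The conjugacy there is a diffeomorphism near $\Lambda$, so it changes neither entropies nor Lyapunov exponents.

For (II), take the map of Sect.\ref{henon}. By Lemmas \ref{henoncrit} and \ref{exist} and Proposition \ref{criterion}, for $t\geq T$ there is no equilibrium measure, and
$$P(t)=F_{K'}(t)=c_0-c_1t+c_2F_K(t).$$

In both constructions there is $c>0$ with $\log J(w)\geq c|w|$ for all $w\in\mathcal W$. By condition (iii), $\lambda^u(\mu)\geq c$ for every ergodic $\mu$. Since $|\det Df|\leq1/2$ on $\Lambda$, the other exponent is at most $-\log2$. This completes the proof of the Main Theorem. \qed
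\medskip

To prove the Corollary, let $K$ be the closure of the set
$$\left\{\left(\int_{(u,\infty)}s\,d\sigma(s),\ \lambda_0+\sigma((u,\infty))\right)\colon u\geq T\right\}.$$
It is compact, and it satisfies \eqref{adm} if the constant $\lambda_0$ is large. For $t\geq T$,
$$F_K(t)=-\lambda_0t+\int\max\{s-t,0\}\,d\sigma(s).$$
Hence $F_K''=\sigma$ on $(T,\infty)$, and the Main Theorem applies. \qed

\subsection{Freezing, and remaining questions}
Sect.\ref{henon} uses the set $K'$ only through \eqref{triangle}. We may therefore take $\tau K'=\{(v_1+v_2)/2\}$. This gives H\'enon-like maps arbitrarily close to $T_2$ such that $\inf\lambda^u>0$ and $P(t)=-t\inf\lambda^u$ for all $t\geq T$. So the freezing phase transition in positive spectrum, discussed in \cite{Tak16}, can also be created by a small singular perturbation.

Our examples rely on an exact resonance and are not generic. We do not know whether the polynomial H\'enon family, or a diffeomorphism which is transitive on a whole closed surface, can display the phase diagrams of the Corollary.

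\end{document}
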